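\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{Pulling back real singularities, and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

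\begin{abstract}
We determine all sets whose preimage under a germ of a finite holomorphic map is a real-analytic CR submanifold. Each is the quotient of a CR submanifold by a finite complex reflection group. Without the CR hypothesis the set is still an orbifold. As applications, we characterize the orbit maps of finite Coxeter groups, and we show that every normal proper holomorphic image of a bounded pseudoconvex domain with real-analytic boundary is a domain with real-analytic boundary in a complex orbifold.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to describe the sets that become smooth, in the real-analytic sense, when pulled back by a finite holomorphic map. The main results are the following three theorems.

\begin{THMA}
Every finite holomorphic germ $g:(\C^n,0)\to(\C^n,0)$ has a factorization $g=\pi\circ h$, where $h:(\C^n,0)\to(\C^n,0)$ is finite and $\pi$ is the quotient map of a finite complex reflection group $W$, with the following property. Let $X$ be the germ of an arbitrary set containing $0$. Then $g^{-1}(X)$ is a generic real-analytic submanifold if and only if $X=\pi(M')$ for a $W$-invariant generic real-analytic submanifold $M'$ to which $h$ is CR transversal.

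The group $W$ is trivial if and only if $g$ has no multiple divisor.
\end{THMA}

\begin{THMB}
Let $g:(\C^n,0)\to(\C^n,0)$ be a finite holomorphic germ, and suppose that $M=g^{-1}(X)$ is any real-analytic submanifold through $0$, of dimension $m$.
\begin{itemize}
\item[(i)] There are a finite group $\Gamma\subset O(m)$ and a real-analytic germ $(\R^m,0)\to(\C^n,0)$ that induces a homeomorphism of $\R^m/\Gamma$ onto $X$.
\item[(ii)] If $M$ is a CR submanifold, then $X$ lies in a complex submanifold $V$ such that $g^{-1}(V)$ is a complex submanifold in which $M$ is generic. Thus Theorem A applies to $g:g^{-1}(V)\to V$. Moreover, $X$ is a topological manifold, possibly with boundary.
\end{itemize}
\end{THMB}

\begin{THMC}
Let $D\subset\C^n$, $n\geq2$, be a bounded pseudoconvex domain with real-analytic boundary, and let $f:D\to\Omega$ be a proper holomorphic map onto a normal complex space. Then $\Omega$ is a relatively compact domain in a normal complex space $\widehat\Omega$ such that
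\begin{itemize}
\item[(i)] $f$ extends to a holomorphic map from a neighborhood of $\overline D$ to $\widehat\Omega$, and
\item[(ii)] at each point of $\partial\Omega$, the pair $(\widehat\Omega,\Omega)$ is locally isomorphic to $(\C^n,\{\rho<0\})/W$, where $W\subset U(n)$ is finite and $\rho$ is a $W$-invariant real-analytic germ with $\rho(0)=0$ and $d\rho(0)\neq0$.
\end{itemize}
If $\Omega$ is a manifold, the groups $W$ are reflection groups. If in addition $f$ has no multiple divisor, then $\Omega$ is a domain with smooth real-analytic boundary in a complex manifold.
\end{THMC}

A real submanifold $M$ is \emph{generic} if $TM+iTM$ is the whole ambient tangent space; every real hypersurface is generic. A \emph{multiple divisor} of a finite map is an irreducible hypersurface of the target above which all ramification indices have a common factor greater than one. For example, the cusp map $(z,w)\mapsto(z^3-3wz,w)$ has none. CR transversality is recalled in Section \ref{SUBSEC:REAL}. We single out two consequences.

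\begin{corollary}\label{COR:GLOBAL}
Let $g:Y\to Z$ be a finite surjective holomorphic map of connected complex manifolds with no multiple divisor, and let $X\subset Z$. If $g^{-1}(X)$ is a generic real-analytic submanifold, then so is $X$, and $g$ is CR transversal to it. In particular, a function $u:Z\to\R$ is real-analytic as soon as $u\circ g$ is.
\end{corollary}

\begin{corollary}\label{COR:RIGID}
Let $g:(\C^n,0)\to(\C^n,0)$ be finite. If $g^{-1}(g(M))=M$ for some finitely nondegenerate generic real-analytic submanifold $M$ through $0$, then $g$ is the quotient map of a finite reflection group. In particular, $g^{-1}(g(\R^n))=\R^n$ if and only if, in suitable real coordinates on the source, $g$ is the quotient map of a finite Coxeter group.
\end{corollary}

Reflection groups cannot be left out of these statements. The real hypersurface $X=\{(\operatorname{Im}w)^3=|z|^2\}$ is singular, yet its preimage under $(z,w)\mapsto(z^3,w)$ is the quadric $\{\operatorname{Im}w=|z|^2\}$. Theorem A says that every singularity that is smoothed to a generic submanifold disappears for a reason of this kind. The main difficulty is that the hypothesis does not survive complexification. If $g$ has degree $d$, a general fiber of the complexified map $g\times\bar g$ over $X$ has $d^2$ points, and we are given information about only the $d$ real ones.

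The question of when the image of a real-analytic submanifold $M$ under a finite map is smooth was raised by Ebenfelt and Rothschild \cite{ER}. For $M$ not contained in a complex hypersurface, they showed that the image is smooth, with $g$ transversal to it, precisely when the \emph{complexification} of $M$ is a union of fibers of $g\times\bar g$. They also asked whether a complex analytic set with smooth preimage must be smooth. Later work concentrated on this second question; see Lebl \cite{LEBL} and Denkowski \cite{DE}. Giraldo and Roeder \cite{GR} settled it for hypersurfaces, and their paper was our starting point. Nowak \cite{NO} treated complete intersections, and numerical refinements for hypersurfaces are in \cite{JE,JJA}. The complex case in any codimension is contained in Theorem B(ii), but here it is only a tool (Lemma \ref{LEM:COMPLEX}).

Theorem C has its origin in Rudin's theorem \cite{RU} that proper maps from the ball onto domains of $\C^n$ are quotient maps of reflection groups. Bedford and Bell \cite{BB} extended this factorization by automorphisms to simply connected strongly pseudoconvex domains. Theorem C covers the weakly pseudoconvex case, where $f$ need not be a Galois cover, even locally at the boundary.

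Our proofs rely on the recent theorem of Liu \cite{LIU} that normal finite images of smooth germs are quotient singularities, in the precise form of Theorem \ref{THM:LIU}. (According to \cite{LIU}, the result on quotient singularities was found independently by Z.~Xu.) The positivity argument in Proposition \ref{PROP:SEGRE} is a form of the theorem of Kummer and Shamovich \cite{KS} that real fibered maps of smooth varieties are unramified at real points.

Section \ref{SEC:BACKGROUND} collects what we need about finite maps and submanifolds, and constructs the factorization. In Section \ref{SEC:COMPLEXIFICATION} we study the complexification of $X$ and prove Theorem B(i). The proofs of Theorems A and B and of the corollaries are completed in Section \ref{SEC:PROOFS}, and Theorem C is proved in Section \ref{SEC:DOMAINS}.

\vspace{0.1in}
\noindent\textbf{Notational Conventions}:\\
All complex spaces and fiber products carry their reduced structure. Base points of germs are denoted by $0$, and we pass to small representatives without comment. A \emph{prime divisor} is an irreducible hypersurface. A set $A$ is \emph{saturated} for a map $g$ if $g^{-1}(g(A))=A$.

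\section{Background}
\label{SEC:BACKGROUND}

\subsection{Finite maps}
Let $g:Y\to Z$ be a finite surjective map of normal germs. It is open, and it is an unramified covering outside a smallest analytic subset of $Z$, the \emph{branch locus}. At a general point of a prime divisor of $Y$ it has the form $(u,t)\mapsto(u,t^e)$, and $e$ is the \emph{ramification index} along that divisor.

\begin{lemma}\label{LEM:OPEN}
Let $A\to Z$ be a holomorphic map from an irreducible germ. Then every irreducible component of $A\times_ZY$ maps onto $A$.
\end{lemma}

\begin{proof}
The projection to $A$ is finite and open, since $g$ is. The image of a component is therefore an analytic subset of $A$ with nonempty interior.
\end{proof}

Let a finite group $H$ act faithfully on a normal germ $T$. An element $\sigma\neq1$ is a \emph{reflection} if it fixes some prime divisor pointwise. If $T/H$ is smooth, then by purity of the branch locus, that locus is a hypersurface and $H$ is generated by reflections. If $T$ is smooth, the action can be linearized, and the Chevalley--Shephard--Todd theorem gives the converse: $T/H$ is smooth whenever $H$ is generated by reflections.

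\begin{theorem}[{\cite[Proposition 2.1]{LIU}}]\label{THM:LIU}
Suppose that a finite group $H$ acts on a normal germ $T$ and is generated by subgroups $H_1,\ldots,H_s$, $s\geq1$, such that every $T/H_j$ is smooth. Then $T/H$ is smooth.
\end{theorem}

\subsection{The Galois factorization}
\label{SUBSEC:GALOIS}
For the global statements we must treat all points of a fiber at once. Let $Z$ be a normal germ and let
\[
g_i:Y_i\to Z,\qquad 1\leq i\leq r,
\]
be finite surjective maps from smooth germs. Let $\tY$ be the normalization of $Z$ in the smallest Galois extension of its function field that contains those of all the $Y_i$, and let $G$ be the Galois group. Then $Y_i=\tY/H_i$ for subgroups $H_i\subset G$, and no nontrivial normal subgroup of $G$ lies in all the $H_i$. Let $N$ be the normal subgroup generated by $H_1,\ldots,H_r$, and put
\[
Y'=\tY/N,\qquad W=G/N.
\]
We obtain maps $h_i:Y_i\to Y'$ and $\pi:Y'\to Y'/W=Z$ with $g_i=\pi\circ h_i$. We call this the \emph{Galois factorization}. The map $\pi$ is the largest Galois cover of $Z$ through which every $g_i$ factors.

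\begin{lemma}\label{LEM:GALOIS}
\begin{itemize}
\item[(a)] The germ $Y'$ is smooth.
\item[(b)] If $L\subset G$ is generated by $H_i$ and some reflections, then $\tY/L$ is smooth.
\item[(c)] For each prime divisor $\Delta\subset Z$, the ramification indices of $h_1,\ldots,h_r$ along the prime divisors above $\Delta$ have greatest common divisor one.
\item[(d)] If $Z$ is smooth, then $W$ is a reflection group, and it is trivial if and only if $\bigsqcup_i Y_i\to Z$ has no multiple divisor.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a), which is in \cite[Lemma 3.1]{LIU}, is Theorem \ref{THM:LIU} applied to the conjugates of the $H_i$. For (b), let $L_0$ be the normal closure of $H_i$ in $L$. Then $\tY/L_0$ is smooth for the same reason, and $L/L_0$ acts on it as a group generated by reflections.

For (c), let $e$ be the greatest common divisor and let $a$ be a reduced equation of $\pi^{-1}(\Delta)$. Each $a\circ h_i$ has an $e$-th root in the factorial ring $\cO_{Y_i}$. The elements of $W$ multiply $a$ by units, and units have $e$-th roots. Adjoining $a^{1/e}$ to the function field of $Y'$ thus gives a Galois cover of $Z$ through which all the $g_i$ factor. By maximality $a^{1/e}\in\cO_{Y'}$, so $e=1$.

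By (c), the ramification index of $\pi$ above $\Delta$ is the greatest common divisor of the indices of the $g_i$ above $\Delta$. Together with purity, this gives (d).
\end{proof}

\subsection{Complex submanifolds}
The second assertion of the next lemma is due to Ebenfelt and Rothschild \cite{ER}, and the normality of $h(V)$ to Lebl \cite{LEBL}.

\begin{lemma}\label{LEM:COMPLEX}
Let $h:Y\to Y'$ be a finite surjective map of smooth germs and let $V\subset Y$ be a saturated complex submanifold. Then $h(V)$ is smooth. If $V$ is not contained in the critical set of $h$, then the ideal of $h(V)$ generates the ideal of $V$.
\end{lemma}

\begin{proof}
Put $A=\cO_{h(V)}$, $B=\cO_V$ and $C=A\otimes_{\cO_{Y'}}\cO_Y$. Since $h$ is flat, $C$ is a free $A$-module, and $B$ is the quotient of $C$ by its nilradical. The normalized trace $C\to A$ vanishes on nilpotents, so it induces an $A$-linear retraction $B\to A$. Since $B$ is normal, so is $A$.

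Take the Galois factorization of $V\to h(V)$ and divide the intermediate germ by the subgroup generated by all reflections. This gives a regular ring $B'$ with $A\subset B'\subset B$ that is \'etale over an open set $U\subset\operatorname{Spec}A$ whose complement has codimension at least two. Over $U$, the inclusion $B'\to B$ lifts uniquely to the nilpotent thickening $C$. As $A$ is normal and $C$ is free, the ring of sections of $C$ over $U$ is $C$ itself. We therefore get an $A$-algebra map $B'\to C$ lifting the inclusion. Its composition with $C\to B$ and the normalized trace $B\to B'$ is the identity. Hence $B'$ is a direct summand of $C$, so it is free over $A$. Regularity descends along flat local maps, so $A$ is regular.

If $V$ is not contained in the critical set, then $C$ is generically reduced. Being free over the domain $A$, it is reduced. Thus $C=B$.
\end{proof}

\subsection{Real submanifolds}
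\label{SUBSEC:REAL}
A reference for this material is \cite{BER}. Let $\overline Y$ denote the conjugate of a complex germ $Y$. We identify $Y$ with the set of \emph{real points} $(x,\bar x)$ of $Y\times\overline Y$, that is, the fixed points of the \emph{conjugation} $(z,\zeta)\mapsto(\bar\zeta,\bar z)$. Suppose that $Y$ is smooth. A real-analytic submanifold $M\subset Y$ of dimension $m$ is the set of real points of its complexification $\cM\subset Y\times\overline Y$. This is a complex submanifold of dimension $m$, invariant under conjugation, and it is the smallest complex germ containing $M$. Write
\[
p:\cM\to Y,\qquad q:\cM\to\overline Y
\]
for the projections. The submanifold $M$ is generic if and only if $p$ and $q$ are submersions. In this case the \emph{Segre variety} $Q=p(q^{-1}(0))$ is a complex submanifold with $T_0Q=T_0M\cap iT_0M$. More generally, $M$ is \emph{CR} if $p$ has constant rank, and then $M$ is generic in the complex submanifold $p(\cM)$.

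Let $M'\subset Y'$ be generic, with real defining functions $\rho_1,\ldots,\rho_k$. A holomorphic germ $h:Y\to Y'$ is \emph{CR transversal} to $M'$ if the forms $h^*\partial\rho_j$ are linearly independent over $\C$ at $0$. Then $h^{-1}(M')$ is generic, with defining functions $\rho_j\circ h$.

\begin{lemma}[\cite{ER}]\label{LEM:ER}
Let $h:Y\to Y'$ be a finite surjective map of smooth germs and let $M\subset Y$ be a generic real-analytic submanifold. If $\cM$ is saturated for $h\times\id$, then $h(M)$ is a generic real-analytic submanifold and $h$ is CR transversal to it.
\end{lemma}

\begin{proof}
By conjugation $\cM$ is saturated for $\id\times\bar h$, hence for $h\times\bar h$. It is not contained in the critical set of this map, because $p$ and $q$ are submersions. By Lemma \ref{LEM:COMPLEX}, its image is a complex submanifold. This image is invariant under conjugation, so it is the complexification of a real-analytic submanifold $M'$, and $h^{-1}(M')=M$. By the same lemma, defining functions $\rho_j$ of $M'$ pull back to defining functions of $M$. Since $M$ is generic, the $h^*\partial\rho_j$ are linearly independent, and so are the $\partial\rho_j$.
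\end{proof}

\section{The complexification of $X$}
\label{SEC:COMPLEXIFICATION}

Throughout this section, $g:Y\to Z$ is a finite surjective map from a smooth germ to a normal germ, and $M=g^{-1}(X)$ is a real-analytic submanifold of dimension $m$. We do not assume that $M$ is CR. Put
\[
\cX=(g\times\bar g)(\cM)\subset Z\times\overline Z.
\]
This germ is irreducible of dimension $m$. It is the smallest complex germ containing $X$, so it depends only on $X$.

\begin{lemma}\label{LEM:LIFT}
We have $(\id\times\bar g)(\cM)=(g\times\id)^{-1}(\cX)$ in $Y\times\overline Z$.
\end{lemma}

\begin{proof}
The left side is an analytic subset of the right side. Since $M=g^{-1}(X)$, it contains every point above $X$. By Lemma \ref{LEM:OPEN}, each irreducible component of the right side maps finitely onto $\cX$. The intersection of such a component with the left side therefore has an image containing $X$. So this intersection has dimension $m$, and it is the whole component.
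\end{proof}

Let $\cX^\nu$ be the normalization of $\cX$ and let $F:\cM\to\cX^\nu$ be the lift of $g\times\bar g$. Consider the Galois factorization of $F$:
\[
\cM\xrightarrow{\ \Phi\ }\cN\longrightarrow\cN/\Pi=\cX^\nu .
\]
The subring $\cO_{\cN}\subset\cO_{\cM}$ is characterized by its maximality, so it is preserved by conjugation. Thus the smooth germ $\cN$ has an antiholomorphic involution for which $\Phi$ is equivariant. Its fixed locus $\cN_\R$ is isomorphic to $(\R^m,0)$. Let $\Gamma\subset\Pi$ be the subgroup preserving $\cN_\R$.

\begin{proposition}\label{PROP:REAL}
We have $\Phi(M)=\cN_\R$. For $x,x'\in M$, we have $g(x)=g(x')$ if and only if $\Phi(x')\in\Gamma\cdot\Phi(x)$.
\end{proposition}

\begin{proof}
Let $E\subset\cM$ be a prime divisor such that $E\cap M$ has dimension $m-1$. We first show that $\Phi$ is unramified along $E$. By Lemma \ref{LEM:GALOIS}(c), it is enough to prove that all ramification indices of $F$ above $\Delta=F(E)$ are equal.

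The real points are Zariski dense in $E$. So we can choose $x\in E\cap M$ such that $\cX^\nu$ and $\Delta$ are smooth at $y=F(x)$, and such that near $y$ both the branch locus of $F$ and the preimage of the singular locus of $\cX$ lie in $\Delta$. Let $c(s)$ parametrize a small disc transverse to $\Delta$ at $y=c(0)$, compatibly with conjugation. Its preimage under $F$ is a disjoint union of discs, one through each point of $F^{-1}(y)$. On each of them $F$ has the form $s=t^e$, and the exponents $e$ are the ramification indices above $\Delta$. The disc through $x$ contains an arc of real points. After replacing $s$ by $-s$ if necessary, we may therefore assume that $c(s)\in F(M)$ for $s\geq0$.

Write the image of $c(s)$ in $\cX$ as $\bigl(a(s),\overline{a(\bar s)}\bigr)$. The solutions of $g(z)=a(s)$ are finitely many Puiseux series $z_j(s)$. Let $d_j$ be the number of determinations of $z_j$. Every point of $F^{-1}(c(s))$ has the form $\bigl(z_j(s),\overline{z_k(\bar s)}\bigr)$, so every exponent $e$ equals some $\operatorname{lcm}(d_j,d_k)$. It remains to see that the $d_j$ are all equal.

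For $s>0$ we have $a(s)\in X$, so every $z_j(s)$ lies in $M$ and is a real point of $F^{-1}(c(s))$. The disc through the real point $z_j(0)$ thus has exponent $d_j$, and all of its $d_j$ points above $s>0$ are real. In a real coordinate on this disc, $F$ is given by $s=\pm t^{d_j}$. Hence $d_j\leq2$, and if $d_j=2$ the disc has no real point above $s<0$. Now suppose that $d_k=1$ for some $k$. Then $a(s)\in X$ for $s<0$ as well. For such $s$, each $z_j(s)$ is again a real point of $F^{-1}(c(s))$, on the disc through $z_j(0)$. So $d_j=1$ for every $j$. Therefore the $d_j$ are all equal to $1$ or all equal to $2$.

It follows that the critical set of $\Phi:M\to\cN_\R$ has dimension at most $m-2$. Take a proper representative for which $\cN_\R$ is a ball. The critical values form a closed subanalytic set of codimension at least two, whose complement is connected and dense. Over this complement $\Phi|_M$ is a nonempty covering. Since $\Phi(M)$ is closed, $\Phi(M)=\cN_\R$.

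If $\Phi(x')\in\Gamma\cdot\Phi(x)$, then clearly $g(x)=g(x')$. Conversely, suppose that $g(x)=g(x')$. Choose $x_k\to x$ in $M$ such that $g(x_k)$ is a smooth point of $\cX$ and $\gamma\Phi(x_k)\notin\cN_\R$ for all $\gamma\in\Pi\setminus\Gamma$. These conditions exclude only a nowhere dense subset of $M$. Since $g$ is open, there are $x_k'\to x'$ with $g(x'_k)=g(x_k)$, and $x_k'\in M$ because $M$ is saturated. Then $F(x_k')=F(x_k)$, so $\Phi(x_k')=\gamma_k\Phi(x_k)$ with $\gamma_k\in\Pi$. Our choice of $x_k$ forces $\gamma_k\in\Gamma$, and we pass to the limit along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
By Proposition \ref{PROP:REAL}, the proper real-analytic map $\cN_\R\to\cX\to Z$ has image $X$, and its fibers are the $\Gamma$-orbits. In suitable real-analytic coordinates on $\cN_\R$, the finite group $\Gamma$ acts orthogonally.
\end{proof}

\section{Proof of Theorems A and B}
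\label{SEC:PROOFS}

We prove Theorem A in a form that allows a normal target and several points in the source. The notation is that of Section \ref{SUBSEC:GALOIS}.

\begin{theorem}\label{THM:GENERAL}
Let $X\subset Z$ be a germ of a set containing $0$ such that every $M_i=g_i^{-1}(X)$ is a generic real-analytic submanifold. Then $M'=\pi^{-1}(X)$ is a generic real-analytic submanifold of $Y'$, and every $h_i$ is CR transversal to it.
\end{theorem}

The complexifications $\cM_i$ all have the same image $\cX\subset Z\times\overline Z$. Denote their projections by $p_i$ and $q_i$. Let $\tM_i\subset\tY\times\overline Y_i$ be the preimage of $\cM_i$; only the first variable is lifted. Since $p_i$ is a submersion, $\tM_i$ is the product of $\tY$ with a smooth germ. In particular it is normal and irreducible.

We call a prime divisor $\Delta\subset Z$ a \emph{Segre divisor} if
\[
\cX\cap(\Delta\times\overline Z)\subset Z\times\Delta^*
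\]
for some hypersurface $\Delta^*\subset\overline Z$. Suppose that this holds, and let $E\subset Y_i$ be a prime divisor above $\Delta$. Then the prime divisor $p_i^{-1}(E)$ is a component of $q_i^{-1}(\bar g_i^{-1}(\Delta^*))$. As $q_i$ is a submersion,
\begin{equation}\label{EQN:SEGRE}
p_i^{-1}(E)=q_i^{-1}(E^*)\quad\text{for a prime divisor }E^*\subset\overline Y_i .
\end{equation}

The proof rests on two propositions. The first uses monodromy and deals with branching over divisors that are not Segre divisors. The second uses the real structure and deals with the remaining case.

\begin{proposition}\label{PROP:NONSEGRE}
Suppose that $\sigma\in H_j$ fixes pointwise a prime divisor $P\subset\tY$ whose image $\Delta\subset Z$ is not a Segre divisor. Let $K$ be the normal subgroup of $G$ generated by $\sigma$. Then $K$, acting on the first variable, preserves $\tM_i$ for every $i$.
\end{proposition}

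\begin{proof}
Let $\cS\subset\tY\times\overline Z$ be the preimage of $\cX$. It is $G$-invariant. By Lemma \ref{LEM:LIFT} it equals $(\id\times\bar g_i)(\tM_i)$ for every $i$, so it is irreducible. The action of $G$ lifts to the normalization $\cS^\nu$, and $\id\times\bar g_j$ lifts to an $H_j$-equivariant surjection $\tM_j\to\cS^\nu$.

Let $\mathcal P\subset\cS^\nu$ be the set of points whose first coordinate lies in $P$. It is the image of $\tM_j\cap(P\times\overline Y_j)$, so $\sigma$ fixes it pointwise. Also, $\mathcal P$ maps onto $\cX\cap(\Delta\times\overline Z)$. Fix $i$. Because $\Delta$ is not a Segre divisor, there are points $s\in\mathcal P$ arbitrarily close to $0$ whose second coordinate is outside the branch locus of $\bar g_i$.

Now consider $\cT=\cS^\nu\times_{\overline Z}\overline Y_i$, on which $G$ acts through the first factor. The points of $\cT$ above $s$ are fixed by $\sigma$. At these points $\cT\to\cS^\nu$ is a local isomorphism, so each of them lies on only one irreducible component of $\cT$. By Lemma \ref{LEM:OPEN}, every component contains such a point. Hence $\sigma$ preserves every irreducible component of $\cT$.

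It follows that $\sigma$ preserves every irreducible component of $(\id\times\bar g_i)^{-1}(\cS)$, which is the image of $\cT$ under a finite map. For each $\gamma\in G$, the translate $\gamma\tM_i$ is an irreducible subset of this germ of the same dimension, and so is one of these components. Thus $\gamma^{-1}\sigma\gamma$ preserves $\tM_i$.
\end{proof}

\begin{proposition}\label{PROP:SEGRE}
Suppose that for every $j$, each component of the branch locus of $\tY\to Y_j$ lies above a Segre divisor. Then every $h_i$ is an isomorphism.
\end{proposition}

\begin{proof}
In the first three steps we fix $i$ and omit it from the notation. Let $Q\subset Y$ be the Segre variety of $M$ at the origin.

\smallskip
\noindent\emph{Step 1: $h^{-1}(h(z))=\{z\}$ for all $z\in Q$, and $h|_Q$ is an embedding.}
Choose coordinates $\cM\cong Q\times\overline Y$ in which $q$ is the second projection. By \eqref{EQN:SEGRE}, the branch locus of $\tM\to\cM$ has the form $Q\times B^*$. Since $\tM$ is normal, the number of its points above a given point of $\cM$ is the number of connected components of the covering over a small polydisc around that point, with the branch locus removed. By the product structure, this number is constant along $Q\times\{0\}$, and at the origin it is one. So each $z\in Q$ has exactly one preimage $\tilde z\in\tY$.

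By purity, each $H_j$ is generated by reflections. Hence $N$ is generated by elements that fix pointwise a prime divisor $P\subset\tY$ lying above a Segre divisor. The image of such a $P$ in $Y$ contains $Q$, by \eqref{EQN:SEGRE}, so $\tilde z\in P$. Thus $N$ fixes $\tilde z$, which means that $h^{-1}(h(z))=\{z\}$. In particular $Q$ is saturated for $h$, and $h(Q)$ is smooth by Lemma \ref{LEM:COMPLEX}. The holomorphic bijection $Q\to h(Q)$ is therefore an isomorphism.

\smallskip
\noindent\emph{Step 2: $h$ is a Galois cover whose group preserves $M$.}
By Step 1, the map $(z,\zeta)\mapsto(h(z),\zeta)$ is an immersion on $\cM$, hence injective near the origin. Suppose that $(z,\zeta)\in\cM$ has the same image under $h\times\bar h$ as a real point $x\in M$. Then $h(\bar\zeta)=h(x)$, so $\bar\zeta\in M$ and $(\bar\zeta,\zeta)\in\cM$. Since also $h(z)=h(x)$, injectivity gives $z=\bar\zeta$. We have shown:
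\begin{equation}\label{EQN:REALFIBERS}
\text{every fiber of $(h\times\bar h)|_{\cM}$ that meets $M$ is contained in $M$.}
\end{equation}

Apply Proposition \ref{PROP:REAL} to $h:Y\to Y'$ and $M$. We obtain $\Phi:\cM\to\cN$ with $\Phi(M)=\cN_\R$. By \eqref{EQN:REALFIBERS}, $\Phi^{-1}(\cN_\R)=M$. Let $x_1,\ldots,x_m$ be coordinates on $\cM$ that are real on $M$, and consider the holomorphic function
\[
\tau(y)=\sum_{\Phi(x)=y}\bigl(x_1^2+\cdots+x_m^2\bigr),
\]
where preimages are counted with multiplicity. It is nonnegative on $\cN_\R$ and vanishes at $0$, so $\tau(y)=O(|y|^2)$. For $x\in M$ we get
\[
|x|^2\leq\tau(\Phi(x))\leq C|\Phi(x)|^2 .
\]
Hence $D\Phi(0)$ is invertible, and $\Phi$ is an isomorphism.

The group $\Gamma$ of Proposition \ref{PROP:REAL} therefore acts on $\cM$. It preserves $M$ and the map $h\circ p$, and its orbits in $M$ are fibers of $h$. Let $\gamma\in\Gamma$. Since $h\circ p\circ\gamma=h\circ p$ and $h$ is finite, $p\circ\gamma$ is constant on the connected fibers of the submersion $p$. So $\gamma$ descends to an automorphism of $Y$ over $Y'$ that extends its action on $M$. Being generic, $M$ contains a fiber of $h$ with $\deg h$ points. Thus $|\Gamma|\geq\deg h$, and $h$ is Galois with group $\Gamma$.

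\smallskip
\noindent\emph{Step 3: $\Gamma$ acts on $M$ as a real reflection group.}
By Step 1, $\Gamma$ fixes $Q$ pointwise. Choose a $\Gamma$-invariant real subspace $R$ with $T_0M=T_0Q\oplus R$. Since $M$ is generic,
\[
T_0Y=T_0Q\oplus R\oplus iR .
\]
As $Y/\Gamma=Y'$ is smooth, $\Gamma$ is generated by reflections of $Y$. By this decomposition, any reflection $\gamma\in\Gamma$ acts on $R$ as a real reflection. Consequently $\gamma$ has order two, and its fixed set $M^\gamma$ is a real hypersurface of $M$ that is generic in the prime divisor $Y^\gamma$.

It follows that $M'=h(M)\cong M/\Gamma$ is homeomorphic to a closed Weyl chamber. This is a topological manifold whose (possibly empty) boundary $\partial M'$ is the image of the sets $M^\gamma$. The branch locus of $h$ is the image of the divisors $Y^\gamma$. It is therefore the smallest complex analytic germ $B$ containing $\partial M'$, and $h$ has ramification index two along every component of $h^{-1}(B)$.

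\smallskip
\noindent\emph{Step 4: conclusion.}
The germ $B$ is determined by the set $M'=\pi^{-1}(X)$. So it does not depend on $i$, and it is $W$-invariant. If $B$ were nonempty, then all ramification indices of all the $h_i$ above a component of $\pi(B)$ would equal two, contradicting Lemma \ref{LEM:GALOIS}(c). Hence the $h_i$ are unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GENERAL}]
We use induction on $\sum_i\deg g_i$. If the hypothesis of Proposition \ref{PROP:SEGRE} holds, there is nothing more to prove. Otherwise some $H_j$ contains a reflection $\sigma$ as in Proposition \ref{PROP:NONSEGRE}. Its normal closure $K$ is contained in $N$, is generated by reflections, and is not contained in all the $H_i$.

By Lemma \ref{LEM:GALOIS}(b), the germs $Y_i^1=\tY/KH_i$ are smooth. Let $k_i:Y_i\to Y_i^1$ be the natural maps. Since $KH_i$ preserves $\tM_i$, the germ $\cM_i$ is saturated for $k_i\times\id$. By Lemma \ref{LEM:ER}, $k_i(M_i)$ is a generic real-analytic submanifold to which $k_i$ is CR transversal. It is also the preimage of $X$ in $Y_i^1$.

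The maps $Y_i^1\to Z$ have smaller total degree. Because $K\subset N$, their Galois factorization involves the same cover $\pi:Y'\to Z$. By induction, $M'$ is a generic real-analytic submanifold and each $Y_i^1\to Y'$ is CR transversal to it. Composing with $k_i$ shows that $h_i$ is CR transversal to $M'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the Galois factorization of $g$. The assertions about $W$ are Lemma \ref{LEM:GALOIS}(d), and the ``only if'' part is Theorem \ref{THM:GENERAL}. Conversely, if $X=\pi(M')$ with $M'$ as in the statement, then $g^{-1}(X)=h^{-1}(M')$, which is a generic submanifold by CR transversality.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
The CR submanifold $M$ is generic in the complex submanifold $p(\cM)$, and this submanifold is saturated for $g$ by Lemma \ref{LEM:LIFT}. Its image $V$ is smooth by Lemma \ref{LEM:COMPLEX}. Applying Theorem A to $p(\cM)\to V$ and linearizing, we find that $X$ is homeomorphic to the germ of $T_0M'/W$. A complex reflection in $W$ fixes a subspace of real codimension one or two in $T_0M'$. So $W$ acts on $T_0M'$ as a group generated by reflections and rotations. By the theorem of Mikha\^{\i}lova and Lange \cite{LA}, the quotient of a Euclidean space by such a finite group is homeomorphic to a Euclidean space or a closed half-space.
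\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:GLOBAL}]
For $y\in X$, apply Theorem \ref{THM:GENERAL} to the germs of $g$ at all points of $g^{-1}(y)$. The group $W$ is trivial by Lemma \ref{LEM:GALOIS}(d). For the last assertion, apply this to $g\times\id:Y\times\C\to Z\times\C$ and the set $\{\operatorname{Im}w=u\}$. We obtain a real-analytic defining function $\rho$ of this set that pulls back to a defining function of $\{\operatorname{Im}w=u\circ g\}$. Hence $\partial\rho/\partial(\operatorname{Im}w)\neq0$, and $u$ is real-analytic by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:RIGID}]
By Theorem A, $M$ has defining functions $r_j=\rho_j\circ h$. Finite nondegeneracy means that the row vectors $L_1\cdots L_s(\partial r_j/\partial z)(0)$ span $\C^n$, where $s\geq0$ and the $L_\alpha$ range over the $(0,1)$ vector fields tangent to $M$. We have $\partial r_j/\partial z=((\partial\rho_j/\partial z)\circ h)\,Dh$, and the $L_\alpha$ annihilate the entries of $Dh$. So all these vectors lie in the row space of $Dh(0)$, and $h$ is an isomorphism.

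The submanifold $\R^n$ is finitely nondegenerate (take $s=0$). A finite reflection group preserving it can be linearized in real coordinates, and is then a Coxeter group. The converse is clear.
\end{proof}

\begin{remark}
Theorem A does not extend to submanifolds with a CR singularity. Let $g(z,w)=(z^3-3wz,w)$, for which $W$ is trivial. For $0<\lambda<1$, consider the Bishop surface
\[
M=\{(s+\lambda\bar s,\ \lambda|s|^2)\,:\,s\in\C\}.
\]
On $M$ we have $g=(s^3+\lambda^3\bar s^3,\lambda|s|^2)$. Multiplying $s$ by the cube roots of unity produces the whole fiber of $g$, so $M$ is saturated. However, $g(M)$ is singular, since its tangent cone is a half-line. In agreement with Theorem B(i), it is the quotient of $\R^2$ by a rotation of order three. We do not know whether $X$ is always a topological manifold with boundary when $M$ is not CR.
\end{remark}

\section{Proof of Theorem C}
\label{SEC:DOMAINS}

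The fibers of $f$ are compact analytic subsets of $D$, so $f$ is a finite branched covering, of degree $d$ say. For $z\in D$, let $z_1,\ldots,z_d$ be the points of $f^{-1}(f(z))$, repeated according to multiplicity. Consider the polynomial
\[
\chi_z(t,u)=\prod_{j=1}^d\,(t-u\cdot z_j),\qquad (t,u)\in\C\times\C^n .
\]
Its coefficients define a holomorphic map $\chi:D\to\C^\ell$ with the same fibers as $f$. The following lemma is a combination of known results, and it is the only place where pseudoconvexity is used.

\begin{lemma}\label{LEM:EXTEND}
The map $\chi$ extends holomorphically to a neighborhood of $\overline D$.
\end{lemma}

\begin{proof}
The relation $f(z)=f(z')$ is a proper holomorphic correspondence from $D$ to itself. The domain $D$ satisfies Condition R \cite{DF,KO}. By \cite{BB}, the symmetric functions of a proper correspondence between such smoothly bounded pseudoconvex domains are $C^\infty$ up to the boundary. So $\chi\in C^\infty(\overline D)$.

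By \cite{SV}, a correspondence between real-analytic hypersurfaces of finite type that is continuous up to the boundary extends across it as a correspondence. Thus, near each point of $\partial D$, every component of $\chi$ satisfies a monic polynomial equation with holomorphic coefficients. A $C^\infty$ solution of such an equation is real-analytic \cite[Chapter VI]{MA}. So $\chi|_{\partial D}$ is a real-analytic CR map, and it extends holomorphically.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $U$ be a connected neighborhood of $\overline D$ to which $\chi$ extends. The identity $\chi_z(u\cdot z,u)=0$ holds on $D$, hence on $U$. So if $\chi(z')=\chi(z)$, then $t-u\cdot z'$ divides $\chi_z$. In particular the fibers of $\chi$ are finite. For $z\in D$, the linear factors of $\chi_z$ correspond to points of $D$. For $z\in\partial D$ they correspond to points of $\partial D$, by continuity and the properness of $f$. Therefore $D$ and $\partial D$ are saturated for $\chi$.

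Choose an open set $U_1$ with $\overline D\subset U_1\Subset U$, and put $U'=\C^\ell\setminus\chi(\partial U_1)$. Replace $U$ by the component of $U_1\cap\chi^{-1}(U')$ that contains $\overline D$. Then $\chi:U\to U'$ is proper, so its image is an irreducible analytic set. Let $\widehat\Omega$ be the normalization of this set and let $\hat f:U\to\widehat\Omega$ be the lift of $\chi$. It is finite and surjective.

Since $D$ is open and saturated, $\chi(D)$ is open in $\chi(U)$. The map $\chi|_D$ is the composition of $f$ with a holomorphic homeomorphism $\Omega\to\chi(D)$, which exhibits $\Omega$ as the normalization of $\chi(D)$. This identifies $\Omega$ with the relatively compact domain $\hat f(D)\subset\widehat\Omega$, and $\hat f$ extends $f$. This proves (i).

Let $y\in\partial\Omega=\hat f(\partial D)$. Apply Theorem \ref{THM:GENERAL} to $X=\partial\Omega$ and the germs $g_i$ of $\hat f$ at all points of $\hat f^{-1}(y)$. We get $(\widehat\Omega,y)=Y'/W$ with $Y'$ smooth, and $\pi^{-1}(\partial\Omega)$ is a real-analytic hypersurface. It has a defining function $\rho$ such that $\rho\circ h_1$ is a defining function of $\partial D$, which we may take to be negative on $D$. As $h_1$ is surjective, $\pi^{-1}(\Omega)=\{\rho<0\}$. This set is $W$-invariant, so we may average $\rho$ over $W$. Choosing coordinates in which $W$ is unitary gives (ii).

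The group $W$ fixes the inner normal of $\{\rho<0\}$ at the origin, so it fixes points of $\{\rho<0\}$. If $\Omega$ is a manifold, the quotient by $W$ is smooth at such a point, and $W$ is a reflection group. Then $\widehat\Omega$ is smooth near $\overline\Omega$. Finally, the fixed hyperplane of any reflection in $W$ contains the inner normal, so its image meets $\Omega$. Every ramification index of $f$ above this image is divisible by the order of the reflection. If $f$ has no multiple divisor, $W$ must therefore be trivial.
\end{proof}

\end{document}
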